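\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the approximation of parametric suprema for power-constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Buggenhout, Stout and Vandebrouck (2026) on approximate parametric suprema of constructible and power-constructible functions.
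From tame geometry we use only definable choice and the classical subanalytic preparation theorem.
The proof also shows that the supremum is attained, up to a constant factor, on finitely many subanalytic sections, even when the exponents are complex.
This was previously known for real exponents.
\end{abstract}

\section{Introduction}

A recurring question in tame geometry is how far an operation from analysis can lead out of a given class of functions.
For integration of globally subanalytic functions, the answer is given by the \emph{constructible functions}, which are sums of products of subanalytic functions and their logarithms.
Building on work of Lion and Rolin \cite{LR98}, Cluckers and Miller \cite{CM11} proved that this class is stable under integration.
Cluckers, Comte, Rolin and Servi \cite{CCRS24} did the same for the class $\cC^\K$ of \emph{power-constructible functions}, where powers with exponents in a field $\K \subset \C$ are also allowed.

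Taking suprema does lead out of the constructible functions \cite[Sec.\,8]{BSV26}.
However, Buggenhout, Stout and Vandebrouck \cite[Thm.\,1]{BSV26} showed that a finite parametric supremum of a function in $\cC^\K$ is comparable to the maximum of the absolute values of finitely many functions in $\cC^\K$.
This is the real counterpart of a $p$-adic theorem of Cluckers, Gordon and Halupczok \cite{CGH18}, and it settled a conjecture of Adiceam and Cluckers \cite[Conj.\,6.9]{AM23}.
Our aim is to give a simpler proof, which yields the following slightly stronger statement.

\begin{maintheorem}\label{th:main}
Let $\K \subset \C$ be a subfield, let $Y \subset \R^{m+n}$ be subanalytic with projection $X \subset \R^m$ and fibers $Y_x \subset \R^n$, and let $f \in \cC^\K(Y)$.
There are a constant $C>0$ and subanalytic maps $s_1, \ldots, s_k \colon X \to \R^n$, with $s_i(x) \in Y_x$ for all $x \in X$, such that the functions $g_i(x)=f(x,s_i(x))$ belong to $\cC^\K(X)$ and satisfy
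\[
\max_i |g_i(x)| \le \sup_{y \in Y_x} |f(x,y)| \le C \max_i |g_i(x)|
\]
at every $x \in X$ where the supremum is finite.
\end{maintheorem}

In \cite{BSV26}, the supremum is assumed to be finite everywhere, and the $g_i$ are obtained as values of $f$ only when $\K \subset \R$.
Accordingly, the next consequence appears there for real $\K$ \cite[Cor.\,6.2]{BSV26}.

\begin{corollary}\label{cor:positive}
Let $\K \subset \C$ be any subfield, and let $f \in \cC^\K(Y)$ be non-negative and bounded on each fiber $Y_x$.
Then $g(x)/C \le \sup_{y \in Y_x} f(x,y) \le Cg(x)$ on $X$, for some $g \in \cC^\K(X)$ and $C>0$.
\end{corollary}

We outline the proof and compare it with the one in \cite{BSV26}, which is the only earlier proof we know of.
Both reduce to $n=1$ and use subanalytic preparation to reach cells $a(x)<y<b(x)$.
We keep from \cite{BSV26} the distinction between \emph{balanced} cells, where $b/a$ is bounded, and \emph{unbalanced} ones.
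We also keep the idea, which that paper adapts from \cite[Lem.\,2.2.3, 2.2.4]{CGH18}, of using equivalence of norms to test an exponential polynomial near the ends of an interval and at equally spaced points.
The argument becomes shorter in three places.

First, we do not prepare anything in the parameters $x$.
The expansion in \cite[Sec.\,3]{BSV26} rests on the rectilinear preparation theorem of \cite{CM13} and on auxiliary variables for the logarithms and powers of $x$.
We instead grade one vector of power series by complex weights.
Away from the ends of the fiber, this gives a finite sum
\begin{equation}\label{eq:intro}
f(x,y)=\sum_{\lambda} (1+\varepsilon_\lambda(x,y))\, y^\lambda\, Q_{\lambda,x}(\log y),
\end{equation}
with polynomials $Q_{\lambda,x}$ and uniformly small $\varepsilon_\lambda$.
A single factor $1+\varepsilon_\lambda$ multiplies the whole polynomial $Q_{\lambda,x}$, so cancellation between powers of $\log y$ never has to be estimated.
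The algebraic lemma behind \eqref{eq:intro} is a weighted, vector-valued variant of a lemma of Denef and van den Dries \cite[Lem.\,4.12]{DD88}, which is also used in \cite{BSV26}.
Related finiteness arguments occur in the theory of Bautin ideals and of Taylor and Laurent domination \cite{BaY14, BN19}.

Second, we separate the exponents $\lambda$ on intervals of length one in the variable $\log y$, where equivalence of norms suffices.
This replaces both the Riemann--Lebesgue argument and the comparison of decaying, oscillating and growing parts in \cite[Sec.\,4]{BSV26}.
It is also why complex exponents need no special treatment.
The outcome is that the supremum over any cell is controlled by finitely many balanced subcells.

Third, balanced cells require no power series, zero counting or induction.
We choose points that nearly maximize a determinant, as in the classical construction of Auerbach bases and Fekete points (see e.g.\ \cite[Sec.\,2.1]{BrY16}), and apply definable choice.

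\medskip\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes terminology and states the results we quote; none of them is taken from \cite{BSV26} or \cite{CGH18}.
Section~\ref{sec:preparation} establishes the expansion \eqref{eq:intro}.
Section~\ref{sec:unbalanced} reduces unbalanced cells to balanced ones, which are treated in Section~\ref{sec:balanced}.
The pieces are assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

We write $\pi_m$ for the projection to the first $m$ coordinates.
For $Y \subset \R^{m+n}$ and $f \colon Y \to \C$, the fiber of $Y$ over $x \in \R^m$ is $Y_x$, and $f_x=f(x,\cdot)$.
We put $\|h\|_S=\sup_S |h|$.
A complex-valued function is \emph{analytic on} $\Omega \subset \R^N$ if its real and imaginary parts are real analytic on an open neighbourhood of $\Omega$.

\subsection{O-minimality}

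\emph{Subanalytic} means definable in the o-minimal structure $\R_{\mathrm{an}}$, the real field with restricted analytic functions.
If $U$ is analytic on a compact subanalytic set $\Omega$, then the real and imaginary parts of $U|_\Omega$ are subanalytic, as one sees by covering $\Omega$ with finitely many small boxes.

A \emph{section} of a subanalytic set $Y \subset \R^{m+n}$ is a subanalytic map $s \colon \pi_m(Y) \to \R^n$ with $s(x) \in Y_x$ for all $x$.

\begin{theorem}[Definable choice, {\cite[Ch.\,6, (1.2)]{vdD98}}]\label{th:choice}
Every subanalytic set $Y \subset \R^{m+n}$ has a section.
\end{theorem}

\subsection{Preparation of subanalytic functions}

The next theorem goes back to Parusi\'nski \cite{P94} and Lion and Rolin \cite{LR97}.
It is part of \cite[Thm.\,2.4]{CM11}, with the maps $\varphi$ attached to the individual functions concatenated into one.

\begin{theorem}[Subanalytic preparation]\label{th:LR}
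Let $\mathcal{G}$ be a finite set of subanalytic functions on a subanalytic set $Y \subset \R^{m+1}$.
Then $Y$ has a finite partition into subanalytic sets $Y'$, each of which is either the graph of a function on $\pi_m(Y')$, or has open intervals as fibers over $\pi_m(Y')$ and has the following property.
There are a subanalytic function $\theta$ on $\pi_m(Y')$, whose graph misses $Y'$, and a bounded map
\[
\varphi(x,y)=\bigl(v_1(x)|y-\theta(x)|^{r_1}, \ldots, v_N(x)|y-\theta(x)|^{r_N}\bigr)
\]
on $Y'$, with $v_j$ subanalytic and $r_j \in \Q$, such that each $g \in \mathcal{G}$ can be written on $Y'$ as
\[
g(x,y)=v(x)\,|y-\theta(x)|^{q}\, U(\varphi(x,y)),
\]
with $v$ subanalytic, $q \in \Q$, and $U$ analytic and positive on $\overline{\varphi(Y')}$.
\end{theorem}

We also use two textbook facts about the ring $\cO$ of convergent complex power series in finitely many variables.
It is a Noetherian local ring \cite[Ch.\,II]{GR65}.
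Hence Krull's intersection theorem \cite[Cor.\,10.19]{AtM69}, applied to $\cO^p/L$, gives
\begin{equation}\label{eq:krull}
\bigcap_{j \ge 1} (L+\fn^j \cO^p)=L
\end{equation}
for every proper ideal $\fn \subset \cO$ and every submodule $L \subset \cO^p$.

\subsection{Constructible and power-constructible functions}

\begin{definition}
For a subfield $\K \subset \C$ and a subanalytic set $Y$, let $\cC^\K(Y)$ be the $\R$-algebra generated by the subanalytic functions on $Y$ together with the functions $\log g$ and $g^\beta$, where $g \colon Y \to \R_{>0}$ is subanalytic and $\beta \in \K$.
Its elements are called power-constructible, or constructible if $\K=\Q$.
\end{definition}

These algebras are stable under precomposition with subanalytic maps, because their generators are.
Allowing complex scalars, as \cite{CCRS24} does for $\K \not\subset \R$, changes nothing below.

\begin{definition}
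A normalized cell with base $B$ is a set
\[
A=\{(x,y) \in B \times \R \mid a(x)<y<b(x)\},
\]
where $B \subset \R^m$ and $a \colon B \to \R_{>0}$ are subanalytic, and $b$ is either a subanalytic function with $b>a$ or identically $\infty$.
It is balanced if $b/a$ is bounded, and unbalanced otherwise.
\end{definition}

\begin{definition}
A function $f$ on a normalized cell $A$ with base $B$ is prepared if
\begin{equation}\label{eq:prepared}
f(x,y)=\sum_{i=1}^p c_i(x)\, y^{\alpha_i} (\log y)^{\gamma_i}\, U_i(\varphi(x,y)),
\end{equation}
where
\begin{enumerate}
\item the $c_i \colon B \to \C$ are arbitrary functions, $\alpha_i \in \C$ and $\gamma_i \in \N=\{0,1,\ldots\}$;
\item $\varphi \colon A \to \R^N$ is bounded, with components $v_j(x)y^{r_j}$, where $v_j$ is subanalytic and $r_j \in \Q$;
\item the $U_i$ are complex-valued and analytic on $\overline{\varphi(A)}$.
\end{enumerate}
\end{definition}

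A prepared function remains prepared on any normalized cell contained in $A$.

\section{Preparation results}\label{sec:preparation}

The goal of this section is Theorem~\ref{th:expansion}, which approximates a prepared function by exponential polynomials in $t=\log y$.
We first check that prepared functions are all we need to consider.

\begin{proposition}\label{prop:prepare}
Let $Y \subset \R^{m+1}$ be subanalytic and $f \in \cC^\K(Y)$.
Then $Y$ has a finite partition into subanalytic sets $Y'$ such that either $Y'$ is a graph over $\pi_m(Y')$, or there are a normalized cell $A$ and a subanalytic bijection $\Phi \colon A \to Y'$, preserving $x$, for which $f \circ \Phi$ is prepared.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:LR} to the subanalytic functions occurring in an expression for $f$, and take a piece that is not a graph.
On each of its fibers $y-\theta(x)$ has constant sign, so we may use $|y-\theta(x)|$ as the new coordinate $y$.
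Cut along the graph $y=1$, and replace $y$ by $1/y$ on the part below it.
After splitting the bases according to whether the fiber is bounded, we have normalized cells.
On each of them, our subanalytic functions have the form $g=v(x)y^qU(\varphi)$ with a common $\varphi$.
If $g>0$, then $v>0$ and
\[
\log g=\log v(x)+q\log y+(\log U)(\varphi), \qquad g^\beta=v(x)^\beta y^{q\beta}\, U^\beta(\varphi),
\]
where $\log U$ and $U^\beta$ are analytic on the closure of the image of $\varphi$.
Sums of products of such expressions have the form \eqref{eq:prepared}.
\end{proof}

From here until the end of Section~\ref{sec:balanced}, $f$ is prepared on a normalized cell $A$, with notation as in \eqref{eq:prepared}.
Fix an integer $d \ge \max\{1,\gamma_1,\ldots,\gamma_p\}$.
For $\lambda \in \C$, $x \in B$ and $R>0$, put
\begin{align*}
E_\lambda &= \{t \mapsto e^{\lambda t}Q(t) \mid Q \in \C[t],\ \deg Q \le d\},\\
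J_{x,R} &= \{t \in \R \mid \log a(x)+R \le t \le \log b(x)-R\}.
\end{align*}

\begin{theorem}\label{th:expansion}
There is a finite set $\Lambda \subset \C$ with the following property.
For every $\varepsilon>0$ there is $R>0$ such that, for each $x \in B$, one can find functions $P_\lambda \in E_\lambda$ with
\begin{equation}\label{eq:expansion}
\Bigl| f(x,e^t)-\sum_{\lambda \in \Lambda} P_\lambda(t) \Bigr| \le \varepsilon \sum_{\lambda \in \Lambda} |P_\lambda(t)| \qquad \text{for all } t \in J_{x,R}.
\end{equation}
\end{theorem}

We will not need to know how the $P_\lambda$ depend on $x$.

For the proof, write $\varphi(x,y)=(z(x),w(x,y))$, where $z$ collects the components with exponent zero and $w_j=v_j(x)y^{r_j}$ with $r_j \neq 0$ for $j=1,\ldots,l$.
Let $\cO$ be the ring of convergent power series in variables $(z,w)$, let $\fn=(w_1,\ldots,w_l)$, and let $\mathbf{e}_1,\ldots,\mathbf{e}_p$ be the standard basis of $\cO^p$.
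Give the monomials of $\cO$ and $\cO^p$ the weights
\[
\operatorname{wt}(z^\kappa w^\nu)=\sum_j r_j\nu_j, \qquad \operatorname{wt}(z^\kappa w^\nu \mathbf{e}_i)=\alpha_i+\sum_j r_j\nu_j.
\]
For $H$ in $\cO$ or $\cO^p$, let $H^{[\lambda]}$ be the sum of its terms of weight $\lambda$.
It converges, being a subseries of $H$.

\begin{lemma}\label{le:weights}
For every $U \in \cO^p$ there are a finite set $\Lambda \subset \C$ and elements $G_\lambda \in \fn$ such that
\begin{equation}\label{eq:weights}
U=\sum_{\lambda \in \Lambda} (1+G_\lambda)\, U^{[\lambda]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M \subset \cO^p$ be the submodule generated by all the $U^{[\lambda]}$.
By Noetherianity, it is generated by those with $\lambda$ in some finite set $\Lambda$.
For $\mu \notin \Lambda$, write $U^{[\mu]}=\sum_{\lambda \in \Lambda} H_\lambda U^{[\lambda]}$ with $H_\lambda \in \cO$.
Keeping the terms of weight $\mu$ gives
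\[
U^{[\mu]}=\sum_{\lambda \in \Lambda} H_\lambda^{[\mu-\lambda]}\, U^{[\lambda]} \in \fn M,
\]
since a monomial of $\cO$ of non-zero weight is divisible by some $w_j$.

Now let $T=U-\sum_{\lambda \in \Lambda} U^{[\lambda]}$ and $j \ge 1$.
The monomials of degree less than $j$ in $w$ have only finitely many weights.
So $T$ is congruent modulo $\fn^j\cO^p$ to a finite sum of series $U^{[\mu]}$ with $\mu \notin \Lambda$, and hence $T \in \fn M+\fn^j\cO^p$.
By \eqref{eq:krull}, $T$ lies in $\fn M=\sum_{\lambda \in \Lambda} \fn\, U^{[\lambda]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
The set $\Omega=\overline{\varphi(A)}$ is compact.
At each point $(z_0,0) \in \Omega$, apply Lemma~\ref{le:weights} to the Taylor series of $U=(U_1,\ldots,U_p)$ in the variables $(z-z_0,w)$.
On some open neighbourhood $D \times \{|w|<\eta\}$ of that point, the series in \eqref{eq:weights} converge absolutely, \eqref{eq:weights} holds as an identity of functions, and $G_\lambda=O(|w|)$ uniformly.
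Choose finitely many of these neighbourhoods covering $\Omega \cap \{w=0\}$, and let $\Lambda$ be the union of the corresponding finite sets of weights.

Let $\varepsilon>0$.
Take $\delta>0$ smaller than each of the radii $\eta$, and so small that $|G_\lambda| \le \varepsilon$ for $|w| \le \delta$ on each chosen neighbourhood.
The part of $\Omega$ outside these neighbourhoods is compact and misses $\{w=0\}$, so after decreasing $\delta$ they cover $\Omega \cap \{|w| \le \delta\}$.
If $t \in J_{x,R}$, then both points $e^{t \pm R/2}$ lie in $A_x$.
Choosing the sign to be that of $r_j$, we find
\[
|w_j(x,e^t)|=e^{-|r_j|R/2}\,|w_j(x,e^{t \pm R/2})| \le e^{-|r_j|R/2}\,\|w_j\|_A.
\]
We may therefore fix $R$ such that $|w(x,e^t)| \le \delta$ for all $x \in B$ and $t \in J_{x,R}$.

Fix $x$ with $J_{x,R} \neq \emptyset$.
As $z(x)$ does not depend on $t$, a single chosen neighbourhood contains $\varphi(x,e^t)$ for all $t \in J_{x,R}$.
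For the weights $\lambda$ occurring in \eqref{eq:weights} on this neighbourhood, set
\[
P_\lambda(t)=\sum_{i=1}^p c_i(x)\, t^{\gamma_i} e^{\alpha_i t}\, (U^{[\lambda]})_i(\varphi(x,e^t)), \qquad t \in J_{x,R}.
\]
By the choice of weights, each monomial of the coordinate $(U^{[\lambda]})_i$ evaluates at $\varphi(x,e^t)$ to a constant multiple of $e^{(\lambda-\alpha_i)t}$.
Thus $P_\lambda$ is the restriction of an element of $E_\lambda$.
Substituting \eqref{eq:weights} into \eqref{eq:prepared} gives
\[
f(x,e^t)=\sum_\lambda \bigl(1+G_\lambda(\varphi(x,e^t))\bigr) P_\lambda(t).
\]
This proves \eqref{eq:expansion}, with $P_\lambda=0$ for the remaining $\lambda \in \Lambda$.
\end{proof}

\section{Unbalanced cells}\label{sec:unbalanced}

We now show that the supremum over $A_x$ is controlled by $d+1$ balanced subcells.
For $j=0,\ldots,d$, define subanalytic functions on $B$ by
\[
\rho_j=a^{1-j/d}\,b^{j/d} \quad \text{if } b<\infty, \qquad \rho_j=a \quad \text{if } b=\infty.
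\]
For $S>0$, let $A^{j,S}$ be the part of $A$ where $e^{-S}\rho_j(x)<y<e^S\rho_j(x)$.
Since $a \le \rho_j \le b$, this is a balanced normalized cell with base $B$.

\begin{theorem}\label{th:unbalanced}
There are constants $S,C>0$ such that
\[
\|f_x\|_{A_x} \le C \max_{0 \le j \le d} \|f_x\|_{A^{j,S}_x}
\]
for every $x \in B$ for which $f_x$ is bounded.
\end{theorem}

We first prove a version for exponential polynomials.
Let $J$ be an interval $[\sigma,\tau]$ of length at least $1$, or a half-line $[\sigma,\infty)$.
Its \emph{nodes} $t_0,\ldots,t_d$ are given by $t_j=\sigma+j(\tau-\sigma)/d$ in the first case and by $t_j=\sigma$ in the second.
Let $J^*$ be the set of points of $J$ at distance at most $1$ from a node.

\begin{lemma}\label{le:exponential}
For each finite set $\Lambda \subset \C$ there is a constant $C_0 \ge 1$, depending only on $\Lambda$ and $d$, such that
\[
\sum_{\lambda \in \Lambda} \|P_\lambda\|_J \le C_0\, \Bigl\| \sum_{\lambda \in \Lambda} P_\lambda \Bigr\|_{J^*}
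\]
whenever $J$ is as above and the functions $P_\lambda \in E_\lambda$ are bounded on $J$.
\end{lemma}

\begin{proof}
All constants below depend only on $\Lambda$ and $d$.
The functions $t^\gamma e^{\lambda t}$ are linearly independent on $I=[0,1]$.
So $\sum_\lambda \|P_\lambda\|_I$ and $\|\sum_\lambda P_\lambda\|_I$ are two norms on the finite-dimensional space $\bigoplus_\lambda E_\lambda$, and the first is at most $C_1$ times the second.
Each $E_\lambda$ is translation invariant, so the same $C_1$ works for every closed interval $I$ of length $1$.
As $J^*$ is a union of such intervals,
\[
\|P_\lambda\|_{J^*} \le C_1 \Bigl\| \sum_{\mu \in \Lambda} P_\mu \Bigr\|_{J^*} \qquad \text{for each } \lambda \in \Lambda.
\]
It remains to bound $\|P_\lambda\|_J$ by a constant times $\|P_\lambda\|_{J^*}$, for a single $\lambda$.

The elements of $E_\lambda$ that are bounded at $+\infty$ form a translation invariant subspace, on which $\|\cdot\|_{[0,\infty)}$ and $\|\cdot\|_{[0,1]}$ are equivalent norms.
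For $P_\lambda$ in this subspace we get $\|P_\lambda\|_{[\sigma,\infty)} \le C_2\|P_\lambda\|_{[\sigma,\sigma+1]}$.
This settles the case where $J$ is a half-line, and the case $\Re\lambda<0$.
If $J=[\sigma,\tau]$ and $\Re\lambda>0$, replace $t$ by $-t$.
Finally, if $J=[\sigma,\tau]$ and $\Re\lambda=0$, then $|P_\lambda|=|Q|$ for a polynomial $Q$ of degree at most $d$.
Lagrange interpolation at the nodes gives, for $t \in J$,
\[
|Q(t)| \le \sum_{j=0}^d |Q(t_j)| \prod_{i \neq j} \frac{|t-t_i|}{|t_j-t_i|} \le (d+1)\,d^d\, \|P_\lambda\|_{J^*}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unbalanced}]
Take $\Lambda$ from Theorem~\ref{th:expansion}, then $C_0$ from Lemma~\ref{le:exponential}, and then $R$ from Theorem~\ref{th:expansion} with $\varepsilon=1/(2C_0)$.
We show that $S=R+2$ and $C=4C_0$ work.
Fix $x$ with $f_x$ bounded.
Put $F(t)=f(x,e^t)$ on $I=(\log a(x),\log b(x))$, and let
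\[
J=J_{x,R}, \qquad W=\{t \in I \mid |t-\log\rho_j(x)|<S \text{ for some } j\}.
\]
We must prove that $\|F\|_I \le 4C_0\|F\|_W$.

If $I$ has length less than $2R+1$, then $W=I$ and we are done.
Otherwise $J$ has length at least $1$, and its $j$-th node is within distance $R$ of $\log\rho_j(x)$.
Hence $W$ contains both $J^*$ and $I \setminus J$, and it suffices to show that $\|F\|_J \le 4C_0\|F\|_{J^*}$.

Let the $P_\lambda$ be as in \eqref{eq:expansion}.
For a closed interval $H \subset J$ of length at least $1$, write $\Sigma(H)=\sum_\lambda \|P_\lambda\|_H$.
If $\Sigma(H)$ is finite, then Lemma~\ref{le:exponential} and \eqref{eq:expansion} give
\[
\Sigma(H) \le C_0\bigl(\|F\|_{H^*}+\varepsilon\, \Sigma(H)\bigr)=C_0\|F\|_{H^*}+\tfrac12 \Sigma(H),
\]
that is,
\begin{equation}\label{eq:absorb}
\Sigma(H) \le 2C_0\|F\|_{H^*}.
\end{equation}
In particular, $\Sigma(H) \le 2C_0\|F\|_I<\infty$ for all compact $H$, so $\Sigma(J)$ is finite even if $J$ is a half-line.
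We may thus take $H=J$ in \eqref{eq:absorb}.
Using \eqref{eq:expansion} once more, we obtain $\|F\|_J \le (1+\varepsilon)\Sigma(J) \le 4C_0\|F\|_{J^*}$.
\end{proof}

\begin{remark}
The subcells with $0<j<d$ cannot be omitted.
On $1<y<x$, the function $\log(y)\log(x/y)$ has supremum $(\log x)^2/4$, but it is $O(\log x)$ when $y$ is within a bounded factor of $1$ or of $x$.
\end{remark}

\section{Balanced cells}\label{sec:balanced}

On a balanced cell, $f_x$ lies in the span of finitely many subanalytic functions.
We choose sample points that work for this whole span, so the coefficients play no role.

\begin{theorem}\label{th:balanced}
If $A$ is balanced, then it has sections $s_1,\ldots,s_k$ such that
\[
\|f_x\|_{A_x} \le 2\sum_{i=1}^k |f(x,s_i(x))| \qquad \text{for all } x \in B.
\]
\end{theorem}

\begin{lemma}\label{le:auerbach}
Let $h \colon A \to \R^k$ be bounded and subanalytic.
Then $A$ has sections $s_1,\ldots,s_k$ such that for every $(x,y) \in A$ there are $\xi_1,\ldots,\xi_k \in [-2,2]$ with $h(x,y)=\sum_i \xi_i\, h(x,s_i(x))$.
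\end{lemma}

\begin{proof}
Let $Z$ be the set of tuples $(x,y_1,\ldots,y_k)$ with $x \in B$ and $y_i \in A_x$ such that
\[
\forall y \in A_x \ \ \exists \xi \in [-2,2]^k \colon \quad h(x,y)=\sum_{i=1}^k \xi_i\, h(x,y_i).
\]
This is a first-order condition, so $Z$ is subanalytic.
By Theorem~\ref{th:choice}, we only have to show that $Z_x \neq \emptyset$ for each $x \in B$.

Let $V \subset \R^k$ be the span of $h_x(A_x)$ and let $l=\dim V$.
If $l=0$, any points $y_i$ will do.
Otherwise, computing determinants in a fixed basis of $V$, the number
\[
\Delta=\sup_{y_1,\ldots,y_l \in A_x} \bigl|\det\bigl(h(x,y_1),\ldots,h(x,y_l)\bigr)\bigr|
\]
is finite and positive.
Choose $y_1,\ldots,y_l$ for which the absolute value of the determinant is at least $\Delta/2$.
The vectors $h(x,y_i)$ then form a basis of $V$.
By Cramer's rule, the coordinates of any $h(x,y)$ in this basis have absolute value at most $2$.
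Complete the tuple with arbitrary points of $A_x$, using the coefficient $0$ for them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balanced}]
The variable $u=y/a(x)$ stays in a compact subinterval of $\R_{>0}$, on which $\log u$ and $u^{\alpha_i}$ are analytic.
Hence the real and imaginary parts of the functions
\[
u^{\alpha_i}(\log u)^\gamma\, U_i(\varphi(x,y)), \qquad 1 \le i \le p,\ 0 \le \gamma \le d,
\]
form a bounded subanalytic map $h \colon A \to \R^k$.
Substituting $y=a(x)u$ in the powers and logarithms in \eqref{eq:prepared} shows that $f(x,y)=\ell_x(h(x,y))$ for some $\R$-linear map $\ell_x \colon \R^k \to \C$ depending only on $x$.
Applying $\ell_x$ to the identity in Lemma~\ref{le:auerbach} gives $f(x,y)=\sum_i \xi_i f(x,s_i(x))$ with $|\xi_i| \le 2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For any sections $s_i$ of $Y$, the functions $f(x,s_i(x))$ lie in $\cC^\K(X)$ and satisfy the lower bound.
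Call $f$ \emph{sampled} if the upper bound holds, for some constant and some finite set of sections, at all $x$ for which $f_x$ is bounded.
We show by induction on $n$ that every $f \in \cC^\K(Y)$ is sampled.

Let $n=1$.
Being sampled is invariant under subanalytic bijections that preserve $x$.
Moreover, $f$ is sampled as soon as its restrictions to the pieces of a finite subanalytic partition of $Y$ are.
Indeed, by Theorem~\ref{th:choice} we may fix one section of $Y$ and use it to extend the sections of each piece to all of $X$.
Any function on a graph is sampled.
So, by Proposition~\ref{prop:prepare}, we may assume that $f$ is prepared on a normalized cell $A$.
Take $S$ as in Theorem~\ref{th:unbalanced} and apply Theorem~\ref{th:balanced} on each of the cells $A^{0,S},\ldots,A^{d,S}$.
The resulting sections are sections of $A$, and the two theorems together show that $f$ is sampled.

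Let $n>1$.
Write $y=(y',y_n)$ and $Y'=\pi_{m+n-1}(Y)$.
The case $n=1$, with parameters $(x,y')$, gives a constant $C'$ and finitely many sections $\sigma_i$ of $Y$ over $Y'$.
Put $f_i(x,y')=f(x,y',\sigma_i(x,y'))$, so that $f_i \in \cC^\K(Y')$.
By induction, the $f_i$ are sampled, say with sections $\tau_{ij}$ of $Y'$ over $X$ and a common constant $C''$.
If $f_x$ is bounded, then so are all $f_{(x,y')}$ and all $(f_i)_x$, and therefore
\[
\|f_x\|_{Y_x} \le C' \max_i \|(f_i)_x\|_{Y'_x} \le C'C'' \max_{i,j} |f_i(x,\tau_{ij}(x))|.
\]
Thus $f$ is sampled by the sections $x \mapsto \bigl(\tau_{ij}(x),\sigma_i(x,\tau_{ij}(x))\bigr)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
The functions $g_1,\ldots,g_k$ of Theorem~\ref{th:main} are values of $f$, hence non-negative.
Their sum $g$ satisfies $g(x)/k \le \sup_{y \in Y_x} f(x,y) \le Cg(x)$.
\end{proof}

\end{document}
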